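\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gb}{\bar G}

\begin{document}
\title{Exact speeds of convergence for exposure to food contaminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the piecewise-deterministic Markov process that describes the amount of a food contaminant stored in the body. We compute its exact exponential rate of convergence to equilibrium, in total variation and in Wasserstein distance. No regularity of the intake distribution and no monotonicity of the hazard rate are needed. When elimination is slow, we obtain an asymptotic equivalent of the total variation distance. Higher moments yield an expansion of the law of the process, all of whose exponents we identify.
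\end{abstract}

\section{Introduction}

The amount of a chemical such as methylmercury in the body rises at each contaminated meal and decays in between. Bertail, Cl\'emen\c con and Tressou \cite{BCT08} described it by a piecewise-deterministic Markov process and proved geometric ergodicity. Bouguet \cite{Bou15} then used a coupling in three phases to obtain explicit lower bounds on the rate of convergence. To our knowledge these are still the best bounds for the general model. The exact rate is known when meal times are Poisson, intakes are exponential and the elimination rate is constant; see \cite[Section 5.2]{BCGMZ13} and \cite[Theorem 2.2]{Mal15}. Here we compute the exact rate in general and describe the leading terms.

Let $\Delta>0$, $U\geq0$ and $\Theta>0$ be independent random variables with laws $G$, $F$ and $H$, and put $\Gb(t)=\prob(\Delta>t)$. Intakes occur at times $T_1<T_2<\cdots$. At each of them a new independent copy of $(\Delta,U,\Theta)$ is drawn. The quantity $X$ of contaminant increases by $U$, the next intake comes after a time $\Delta$, and meanwhile the metabolic parameter $\Theta_t$ equals $\Theta$. Between intakes,
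\[\partial_tX_t=-\Theta_tX_t.\]
Let $A_t$ be the time since the last intake. Then $Y=(X,\Theta,A)$ is a Markov process on $\{(x,\theta,a)\in\R_+^3:\Gb(a)>0\}$. Starting from $(x,\theta,a)$, we have $\prob(T_1>t)=\Gb(a+t)/\Gb(a)$. We write $\mu P_t$ for the law of $Y_t$ when $Y_0$ has law $\mu$, and we set $\mu_x=\delta_x\otimes H\otimes\delta_0$.

We assume throughout that
\begin{align}
&G\text{ has a density }g,\tag{A1}\label{A1}\\
&\sigma=\sup\{s:\E[\e^{s\Delta}]<\infty\}>0,\tag{A2}\label{A2}\\
&q=F(\{0\})<1,\text{ and $U$ has a finite moment of some positive order.}\tag{A3}\label{A3}
\end{align}
Assumption \eqref{A1} says that the hazard rate $g/\Gb$ exists. Without \eqref{A2} the ages do not converge exponentially fast, and if $q=1$ there is no convergence in total variation. In \cite{Bou15} it is also assumed that $F$ has a density satisfying a H\"older condition and that the hazard rate is non-decreasing. We use none of this.

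Let $\lambda=1/\E[\Delta]$. With independent copies $(\Delta_{(i)},U_{(i)},\Theta_{(i)})$ of $(\Delta,U,\Theta)$, let $\nu$ be the law of
\begin{equation}\label{Eq_nu}
Z=\sum_{n\geq1}U_{(n)}\exp\Big(-\sum_{i<n}\Theta_{(i)}\Delta_{(i)}\Big).
\end{equation}
It is invariant for the chain $x\mapsto x\e^{-\Theta\Delta}+U$. It has no atom at $0$, and for $p\le1$ it has a $p$-th moment if $U$ has one. Taking $Z$ independent of $\Theta$, we define
\[\pi=\lambda\int_0^\infty\Gb(a)\,\Law(Z\e^{-\Theta a},\Theta,a)\,da.\]
We shall see that $\delta_yP_t\to\pi$ in total variation for every $y$, so $\pi$ is the unique invariant law.

The rates are read off the functions $\psi_p(z)=\E[\e^{(z-p\Theta)\Delta}]$, defined for $p\geq0$ and $\re z<\sigma$. Set
\begin{align*}
\kappa&=\inf\big(\{\re z:\ 0<\re z<\sigma,\ \psi_0(z)=1\}\cup\{\sigma\}\big),\\
w_p&=\sup\{s<\sigma:\psi_p(s)<1\}\qquad(p>0),\\
\sigma_0&=\sup\{s<\sigma:q\,\psi_0(s)<1\}.
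\end{align*}
All three are positive (for $\kappa$, see Lemma~\ref{Lem_Res}). They govern, respectively, the mixing of the ages, the elimination of the initial load, and the wait for a non-zero intake. If $q=0$, then $\sigma_0=\sigma\geq\kappa$ and $\sigma_0$ can be ignored. Finally, let
\[M_{p,s}(\mu)=\E_\mu\big[(1+X_0^p)\,\e^{sT_1}\big].\]
For $s<\sigma$ this is finite for Dirac masses and for the laws $\mu_x$. If the hazard rate is non-decreasing, it is at most $\psi_0(s)(1+\E_\mu[X_0^p])$ for every $\mu$.

\begin{Thm}\label{mainThm}
Assume that $\E[U]<\infty$. Write $w=w_1$ and $\gamma=\min(\kappa,w,\sigma_0)$.
\begin{enumerate}[(i)]
\item The exact rate in total variation is $\gamma$. For $0<s<\gamma$ there is $C$ such that, for all $\mu$ and $t\geq0$,
\begin{equation}\label{Eq_MainTV}
\|\mu P_t-\pi\|_{TV}\leq C\,M_{1,s}(\mu)\,\e^{-st}.
\end{equation}
For $s>\gamma$, the left-hand side fails to be $O(\e^{-st})$ for $\mu=\mu_0$ or for $\mu=\mu_1$.
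\item If $\E[\Theta]<\infty$, the exact rate in Wasserstein distance is $\min(\kappa,w)$. For $0<s<\min(\kappa,w)$, and also for $s=w$ if $w<\kappa$, there is $C$ such that, for all $\mu$ and $t\geq0$,
\begin{equation}\label{Eq_MainWass}
\Wass_1(\mu P_t,\pi)\leq C\,\E_\mu\big[(1+X_0+\Theta_0+A_0+T_1)\e^{sT_1}\big]\,\e^{-st}.
\end{equation}
For $s>\min(\kappa,w)$, the left-hand side fails to be $O(\e^{-st})$ for $\mu=\mu_0$ or for $\mu=\mu_1$.
\item Assume that $w<\min(\kappa,\sigma_0)$. Then \eqref{Eq_MainTV} holds for $s=w$. Define $\tilde\nu$ by \eqref{Eq_nu}, with the law of $(\Theta,\Delta)$ replaced by $\e^{(w-\theta)r}H(d\theta)G(dr)$. Then $\tilde\nu$ has a density whose variation $V$ on $\R$ is finite and positive. If $M_{1,w}(\mu)<\infty$, then
\begin{equation}\label{Eq_Equiv}
\lim_{t\to\infty}\e^{wt}\|\mu P_t-\pi\|_{TV}=\frac{\psi_0(w)-1}{2w\,\psi_1'(w)}\,V\,|c(\mu)|,
\end{equation}
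where
\[c(\mu)=\E_\mu\big[X_0\e^{(w-\Theta_0)T_1}\big]-\frac{\E[U]}{\psi_0(w)-1}\,\E_\mu\big[\e^{wT_1}\big].\]
\end{enumerate}
\end{Thm}

\begin{Rk}
Theorem 1.1 of \cite{Bou15} compares two initial laws, which here is done by the triangle inequality. It gives a total variation rate of at most $\min(\alpha v_1,(\beta-\alpha)v_2)$, and the Wasserstein rate $\min(\alpha v_1,(1-\alpha)v_2)$, where $0<\alpha<\beta<1$. The constant $v_1$ is a coupling rate for the ages, so $v_1\leq\kappa$ by Proposition~\ref{Prop_Lower}(i), and $v_2\leq w$ whenever $w<\sigma$. Both rates are therefore always strictly below $\min(\kappa,w)$, which under the assumptions of \cite{Bou15} is the exact rate for both distances.

By Jensen's inequality $w\leq\E[\Theta]$, whereas $\kappa$ and $\sigma_0$ do not depend on $H$. Part (iii) thus applies whenever elimination is slow compared with the rhythm of meals, as it is for a persistent contaminant.
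\end{Rk}

The second theorem covers moments of every order. For $p>0$, let $\mathcal Z_p$ be the set of $z$ such that $0<\re z<\sigma$ and $\psi_k(z)=1$ for some integer $0\leq k<p$.

\begin{Thm}\label{Thm_Exp}
Let $p>0$ with $\E[U^p]<\infty$. Let $0<s<\min(w_p,\sigma_0)$, with $s$ not the real part of a point of $\mathcal Z_p$. There is $C$ such that, for all $\mu$ with $M_{p,s}(\mu)<\infty$ and all $t\geq0$,
\[\Big\|\mu P_t-\pi-\sum_{z\in\mathcal Z_p,\ \re z<s}\e^{-zt}\chi_z^\mu(t)\Big\|_{TV}\leq C\,M_{p,s}(\mu)\,\e^{-st}.\]
The sum is finite. Each $\chi_z^\mu$ is a polynomial whose coefficients are complex measures, and its degree is less than the order of the zero of $\prod_{0\le k<p}(1-\psi_k)$ at $z$. Every exponent occurs: for each $z$ in the sum, $\chi_z^{\mu_x}\neq0$ for some integer $0\leq x<p$.
\end{Thm}

\begin{Rk}
Since $w_p\to\sigma$ as $p\to\infty$, the expansion reaches every order below $\sigma_0$ when all moments are finite. For $p<1$ it gives the rate $\min(\kappa,w_p,\sigma_0)$, which is optimal for initial laws having only a $p$-th moment (Proposition~\ref{Prop_Lower}). We do not compute the constants $C$. When $\gamma=\sigma_0$, we determine the exponent but not the subexponential factor.
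\end{Rk}

Several ingredients come from earlier work. The exponents $w_p$ and the associated renewal equation appear in \cite[Section 2.3]{Bou15}. For kernels that are Lipschitz in total variation, one-shot coupling turns a Wasserstein rate into a total variation rate \cite{RR02,MS10}. Our kernels need not be Lipschitz, and we use instead an inequality of Doeblin--Fortet type \cite{DF37}, with Zolotarev's ideal metrics \cite{Zol76} as weak norms. Jump times were used as a source of smoothing in \cite{Kul09,BCGMZ13}. The analysis of scalar renewal equations through their characteristic roots is classical \cite{GLS90}; see \cite{BCF15} for explicit coupling bounds. For the related L\'evy-driven Ornstein--Uhlenbeck processes, see \cite{Wan12} on exponential ergodicity and \cite{Sar25} on the spectrum.

Section~\ref{Sec_Tools} treats in turn the ages, the Wasserstein contraction and the smoothing in total variation. Section~\ref{Sec_Results} combines them to prove both theorems, and ends with the case of exponential inter-intake times.

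\section{Three mechanisms of convergence}\label{Sec_Tools}

For a signed or complex measure $\beta$, we write $\|\beta\|$ for the mass of $|\beta|$, and $\|\beta\|_{TV}=\|\beta\|/2$. We equip $\R^3$ with the $\ell^1$ norm and use the dual form of $\Wass_1$, as a supremum over $1$-Lipschitz functions. Constants $C$ may change from line to line and never depend on $\mu$ or $t$.

A \emph{flux} is a measurable family $\eta=(\eta_t)_{t\geq0}$ of finite signed measures on $\R_+$ such that the function $\|\eta\|:t\mapsto\|\eta_t\|$ is locally integrable. Identities between fluxes hold for almost every $t$. We set
\begin{gather*}
\eta^{(k)}(t)=\int x^k\eta_t(dx),\qquad \hat\eta(z)=\int_0^\infty\e^{zt}\eta_t\,dt,\\
|\eta|_s=\int_0^\infty\e^{st}\|\eta_t\|\,dt,\qquad|\eta|_{s,p}=\int_0^\infty\e^{st}\int(1+x^p)|\eta_t|(dx)\,dt.
\end{gather*}
We write $\eta\in L^1_s$ if $|\eta|_s<\infty$. The notations $\hat f$, $|f|_s$ and $L^1_s$ also apply to scalar functions, and $*$ denotes convolution in time.

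Introduce the kernels
\[K_r(x,\cdot)=g(r)\,\Law(x\e^{-\Theta r}+U),\qquad Q_a(x,\cdot)=\Gb(a)\,\Law(x\e^{-\Theta a},\Theta,a).\]
Put $(\eta\star K)_t=\int_0^t\eta_{t-r}K_r\,dr$, and define $\eta\star Q$ and the $\star$-powers $K^n$ in the same way. The kernel $K^n_r$ has mass $g^{*n}(r)$, and $\sum_nG^{*n}$ is locally finite. Hence
\[R\eta=\sum_{n\geq0}\eta\star K^n\]
is the unique flux $v$ with $v=\eta+v\star K$. The operator $R$ commutes with convolution by scalar functions.

Given $\mu$, define the fluxes $\xi$ and $u$ by
\[\xi_t(dx)\,dt=\prob_\mu(T_1\in dt,X_{T_1}\in dx),\qquad u_t(dx)\,dt=\sum_{n\geq1}\prob_\mu(T_n\in dt,X_{T_n}\in dx).\]
Then $u=R\xi$. If $\E[U^p]<\infty$, then $|\xi|_{s,p}\leq CM_{p,s}(\mu)$. Conditioning on the last intake before $t$ gives
\begin{equation}\label{Eq_Last}
\mu P_t=\mu_t^{\rm init}+(u\star Q)_t,\qquad\text{where }\mu^{\rm init}_t=\prob_\mu(Y_t\in\cdot\,,\,T_1>t).
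\end{equation}
Also $\pi=\lambda\int_0^\infty\nu Q_a\,da$. Since $(x,\theta,a)\mapsto(x\e^{-\theta a},\theta,a)$ is injective, every complex measure $\beta$ satisfies
\begin{equation}\label{Eq_Iso}
\Big\|\int_0^\infty\e^{za}\beta Q_a\,da\Big\|=\|\beta\|\int_0^\infty\e^{a\re z}\,\Gb(a)\,da\qquad(\re z<\sigma).
\end{equation}

\subsection{Heuristics}

A coupling in successive phases gives each mechanism only a fraction of the interval $[0,t]$. We avoid this loss by splitting the flux $u$ instead of the interval. The mass of $u_t$ solves a scalar renewal equation and converges at rate $\kappa$. The rest of $u_t$ has mass zero, and $K$ contracts it in Wasserstein distance at rate $w$. Finally, the randomness of the intake times makes a power of $K$ almost uniformly continuous in total variation. This turns the Wasserstein bound into a total variation bound at the same rate, however poor the modulus of continuity is.

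\subsection{Renewal of the ages}

Let $0<s<\sigma$. A function or a flux $f$ has an \emph{$s$-expansion} if
\[f_t=\sum_z\e^{-zt}E_z(t)+f_t^\circ,\qquad f^\circ\in L^1_s.\]
Here the sum runs over finitely many complex \emph{exponents} with $\re z<s$, and the $E_z$ are polynomials whose coefficients are complex numbers or complex measures. The \emph{size} of the expansion is the sum of $|f^\circ|_s$ and of the norms of the coefficients. The transform $\hat f$ then extends meromorphically to $\{\re z<s\}$, with a pole of order $\deg E_z+1$ wherever $E_z\neq0$.

\begin{Lemm}\label{Lem_Calc}
\begin{enumerate}[(i)]
\item Let $f$ be a scalar function with an $s$-expansion, and let $\Lambda\in L^1_s$ be a function or a flux. Then $f*\Lambda$ has an $s$-expansion of size at most $C_f|\Lambda|_s$, with no new exponent and no larger degree. A term $\e^{-zt}$ produces $\e^{-zt}\hat\Lambda(z)$. Moreover, scalar functions with an $s$-expansion are stable under convolution.
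\item Let $v$ be a flux with an $s$-expansion of size $S$. Then $(v\star Q)_t$ is an exponential polynomial, with no new exponent and no larger degree, up to an error of norm at most $CS\e^{-st}$. Here $C$ may depend on the exponents and degrees. A term $\e^{-zt}\beta$ produces $\e^{-zt}\int_0^\infty\e^{za}\beta Q_a\,da$.
\end{enumerate}
\end{Lemm}

\begin{proof}
Write $\int_0^t(t-r)^j\e^{-z(t-r)}\Lambda_r\,dr$ as an integral over $(0,\infty)$, which is $\e^{-zt}$ times a polynomial of degree at most $j$, minus an integral over $(t,\infty)$. By Fubini's theorem,
\begin{equation}\label{Eq_Tail}
\int_0^\infty\e^{st}\int_t^\infty(r-t)^j\e^{(r-t)\re z}\|\Lambda_r\|\,dr\,dt\leq|\Lambda|_s\int_0^\infty y^j\e^{-(s-\re z)y}\,dy.
\end{equation}
This proves (i), because $L^1_s$ and the exponential polynomials are each stable under convolution. For (ii), split the integral in the same way and use $\Gb(a)\leq\psi_0(s)\e^{-sa}$, both in the integral over $(t,\infty)$ and in $\|v^\circ\|*\Gb$.
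\end{proof}

For $p\geq0$, set
\[g_p(r)=\E[\e^{-p\Theta r}]\,g(r),\qquad r_p=\sum_{n\geq1}g_p^{*n},\qquad\Res_p=\delta_0+r_p(t)\,dt.\]
Then $\hat g_p=\psi_p$. We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS90}: if $h\in L^1_s$ and $\hat h\neq1$ on $\{\re z\leq s\}$, then $1/(1-\hat h)=1+\hat h_*$ there, for some $h_*\in L^1_s$.

\begin{Lemm}\label{Lem_Res}
Let $0<s<\sigma$. The function $1-\psi_p$ has finitely many zeros in $\{\re z\leq s\}$. If none has real part $s$, then $r_p$ has an $s$-expansion whose exponents are these zeros. A simple zero $z$ contributes the term $\e^{-zt}/\psi_p'(z)$.
\end{Lemm}

\begin{proof}
The function $\psi_p$ is analytic near this half-plane and tends to $0$ at infinity in it, by the Riemann--Lebesgue lemma. So there are finitely many zeros $z_1,\dots,z_N$, listed with multiplicity.

Suppose that $h\in L^1_s$, $\hat h(z_1)=1$ and $\re z_1<s$. The function $h_1(t)=\int_t^\infty\e^{z_1(r-t)}h(r)\,dr$ is in $L^1_s$ by \eqref{Eq_Tail}, and $\hat h_1(z)=(\hat h(z)-1)/(z-z_1)$. With $b=s+1$, we get
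\[(1-\hat h(z))\,\frac{z-b}{z-z_1}=1-\hat h(z)-(z_1-b)\hat h_1(z),\]
which is again $1$ minus the transform of an element of $L^1_s$. Starting from $h=g_p$, remove all the zeros in this way and apply the Paley--Wiener theorem. This gives
\[1+\hat r_p(z)=\frac1{1-\psi_p(z)}=(1+\hat h_*(z))\prod_{i=1}^N\frac{z-b}{z-z_i},\qquad h_*\in L^1_s.\]
The product is $1$ plus the transform of an exponential polynomial with exponents $z_i$. Lemma~\ref{Lem_Calc}(i) gives the expansion, and the coefficient at a simple zero is found from the residue.
\end{proof}

We record two consequences. Since $g$ is a density, $|\psi_p(z)|<\psi_p(\re z)$ for non-real $z$. So the only zero of any $1-\psi_p$ in $\{\re z\le0\}$ is the simple zero $0$ of $1-\psi_0$, and
\begin{equation}\label{Eq_r0}
r_0-\lambda\in L^1_s\qquad\text{for }0<s<\kappa.
\end{equation}
Likewise, if $w=w_1<\sigma$, then $w$ is the only zero of $1-\psi_1$ in $\{\re z\leq w\}$, and it is simple. For $s>w$ close enough to $w$, we obtain
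\begin{equation}\label{Eq_r1}
r_1(t)-\frac{\e^{-wt}}{\psi_1'(w)}\in L^1_s,\qquad\text{and hence}\qquad(\Gb*\Res_1)(t)\leq C\e^{-wt}.
\end{equation}

\subsection{Wasserstein contraction}

Let $p>0$ and let $d$ be the largest integer less than $p$. Denote by $[\varphi]_p$ the H\"older constant of order $p-d\in(0,1]$ of the $d$-th derivative of $\varphi$. Let $C_b^\infty$ be the space of smooth functions on $\R_+$ that are bounded together with all their derivatives. Zolotarev's norm is
\[D_p(\beta)=\sup\{|\beta(\varphi)|:\varphi\in C_b^\infty,\ [\varphi]_p\leq1\}\in[0,\infty].\]
By Taylor's formula,
\begin{equation}\label{Eq_Taylor}
D_p(\beta)\leq\int x^p\,|\beta|(dx)\qquad\text{if }\int x^k\beta(dx)=0\text{ for }k=0,\dots,d.
\end{equation}
If $\beta$ has mass zero and a first moment, truncation and mollification show that $|\beta(\varphi)|\leq D_1(\beta)$ for all $1$-Lipschitz $\varphi$. For a flux, $D_p(\eta)$ denotes the function $t\mapsto D_p(\eta_t)$.

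\begin{Lemm}\label{Lem_Contr}
We have $D_p(\beta K_r)\leq g_p(r)D_p(\beta)$. Consequently $D_p(R\eta)\leq\Res_p*D_p(\eta)$ for every flux $\eta$.
\end{Lemm}

\begin{proof}
If $\varphi\in C_b^\infty$, then $K_r\varphi(x)=g(r)\E[\varphi(x\e^{-\Theta r}+U)]$ is in $C_b^\infty$, and $[K_r\varphi]_p\leq g_p(r)[\varphi]_p$. Iterating gives $D_p(\eta\star K^n)\leq g_p^{*n}*D_p(\eta)$, and we sum over $n$.
\end{proof}

For $0\leq s<w_p$, note that $\int\e^{st}\Res_p(dt)=1/(1-\psi_p(s))$ is finite.

\subsection{Total variation smoothing}

Moving an intake of size $b>0$ in time, while the next intake stays fixed, changes the resulting load. The following lemma makes this effect uniform in the initial load.

\begin{Lemm}\label{Lem_Smooth}
Fix $r,\theta_1,\theta_2,b>0$ and $\ell\in L^1(0,r)$. For $x\geq0$, let $m_x$ be the image of $\ell(y)\,dy$ under
\[f_x(y)=\big(x\e^{-\theta_1(r-y)}+b\big)\e^{-\theta_2y}.\]
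Then $x\mapsto m_x$ is uniformly continuous on $\R_+$ for the norm $\|\cdot\|$.
\end{Lemm}

\begin{proof}
Taking images does not increase the norm, so by density we may assume that $\ell\in C^1_c(0,r)$. We have
\[\partial_yf_x=j_x\,\partial_xf_x,\qquad j_x(y)=(\theta_1-\theta_2)x-\theta_2b\,\e^{\theta_1(r-y)}.\]
The derivative $j_x'(y)$ does not depend on $x$. It lies between $c_0=\theta_1\theta_2b$ and $c_0\e^{\theta_1r}$.

Fix a smooth function $J:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Given $\delta>0$ and $x_0\geq0$, put $\ell_0=\ell\cdot J(j_{x_0}/\delta)$. Since $j_{x_0}'\geq c_0$, we have $\|\ell-\ell_0\|_{L^1}\leq4\delta\|\ell\|_\infty/c_0$.

If $|\theta_1-\theta_2|\,|x-x_0|\leq\delta/2$, then $|j_x|\geq\delta/2$ on the support of $\ell_0$. Hence $\|(\ell_0/j_x)'\|_{L^1}\leq C_\delta$, with $C_\delta$ independent of $x$ and $x_0$. For $\varphi\in C^1$ with $|\varphi|\leq1$, integration by parts gives
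\[\Big|\frac d{dx}\int_0^r\varphi(f_x)\,\ell_0\,dy\Big|=\Big|\int_0^r\partial_y\big(\varphi(f_x)\big)\frac{\ell_0}{j_x}\,dy\Big|\leq C_\delta.\]
For such $x$, it follows that $\|m_x-m_{x_0}\|\leq8\delta\|\ell\|_\infty/c_0+C_\delta|x-x_0|$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{Lemm}\label{Lem_DF}
Let $p>0$ and $0\leq s<\sigma_0$. There exist $n\geq2$, $C>0$ and a function $\varepsilon\geq0$ with $|\varepsilon|_s\leq1/2$ such that, for almost every $r$ and every finite signed measure $\beta$,
\[\|\beta K^n_r\|\leq\varepsilon(r)\|\beta\|+Cg^{*n}(r)D_p(\beta).\]
\end{Lemm}

\begin{proof}
Write $K=K_0+K_+$, according to whether $U=0$ or $U>0$. Let $r$ be such that $g^{*2}(r)<\infty$. Take $m_x$ as in Lemma~\ref{Lem_Smooth}, with $\ell(y)=g(r-y)g(y)$ and $(\theta_1,\theta_2,b)=(\Theta_{(1)},\Theta_{(2)},U_{(1)})$. Then $(K_+\star K)_r(x,\cdot)$ is the expectation, on the event $\{U_{(1)}>0\}$, of $m_x$ translated by $U_{(2)}$. So for $|x-x'|\leq h$,
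\[\|(K_+\star K)_r(x,\cdot)-(K_+\star K)_r(x',\cdot)\|\leq\Omega_h(r):=\E\Big[\mathbf 1_{\{U_{(1)}>0\}}\sup_{|y-y'|\leq h}\|m_y-m_{y'}\|\Big].\]
The supremum is at most $2g^{*2}(r)$, and it tends to $0$ with $h$ by Lemma~\ref{Lem_Smooth}. By dominated convergence, $|\Omega_h|_s\to0$.

Splitting according to the first non-zero intake, we have
\[K^n=K_0^{n-1}\star K+\sum_{i=1}^{n-1}K_0^{i-1}\star(K_+\star K)\star K^{n-i-1}.\]
The first term has mass $q^{n-1}g^{*n}(r)$. In the others, $K_0^{i-1}$ is a mixture of linear contractions, so it keeps two points within distance $h$ of each other. Hence, for $|x-x'|\leq h$,
\[\|K^n_r(x,\cdot)-K_r^n(x',\cdot)\|\leq\varepsilon(r):=2q^{n-1}g^{*n}(r)+(n-1)\big(G^{*(n-2)}*\Omega_h\big)(r).\]
Now $|\varepsilon|_s=2q^{n-1}\psi_0(s)^n+(n-1)\psi_0(s)^{n-2}|\Omega_h|_s$, and $q\psi_0(s)<1$. Choose $n$ large and then $h$ small, so that $|\varepsilon|_s\leq1/2$.

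Let $\varphi$ be measurable with $|\varphi|\leq1$, and put $\Phi=K^n_r\varphi$, so that $|\Phi|\leq g^{*n}(r)$. Let $\Phi_h(x)=\int\Phi(x+hy)\omega(y)\,dy$, where $\omega$ is a fixed smooth probability density with compact support in $(0,1)$. Then $|\Phi-\Phi_h|\leq\varepsilon(r)$, $\Phi_h\in C_b^\infty$ and $[\Phi_h]_p\leq Cg^{*n}(r)$. Writing $\beta(\Phi)=\beta(\Phi-\Phi_h)+\beta(\Phi_h)$ gives the result.
\end{proof}

\begin{Prop}\label{Prop_Key}
Let $p>0$ and $0\leq s<\sigma_0$. There is a positive measure $B$ on $\R_+$, with $\int\e^{st}B(dt)<\infty$, such that every flux $\eta$ satisfies
\begin{equation}\label{Eq_Key1}
\|R\eta\|\leq B*\big(\|\eta\|+\Res_p*D_p(\eta)\big)\qquad\text{almost everywhere}.
\end{equation}
If moreover $s<w_p$, then
\begin{equation}\label{Eq_Key2}
|R\eta|_s\leq C\big(|\eta|_s+|D_p(\eta)|_s\big).
\end{equation}
\end{Prop}

\begin{proof}
The flux $v=R\eta$ satisfies $v=\sum_{j<n}\eta\star K^j+v\star K^n$. By Lemmas~\ref{Lem_DF} and~\ref{Lem_Contr},
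\[\|v\|\leq\sum_{j<n}G^{*j}*\|\eta\|+CG^{*n}*\Res_p*D_p(\eta)+\varepsilon*\|v\|.\]
We iterate this inequality. Since $\|v\|$ is locally integrable and $\int\varepsilon\leq1/2$, the term $\varepsilon^{*i}*\|v\|$ tends to $0$ in $L^1_{\rm loc}$. This gives \eqref{Eq_Key1} with
\[B=\Big(\sum_{i\geq0}\varepsilon^{*i}\Big)*\Big(\sum_{j<n}G^{*j}+CG^{*n}\Big).\]
Integrating against $\e^{st}dt$ gives \eqref{Eq_Key2}.
\end{proof}

\section{Main results}\label{Sec_Results}

We first prove matching upper and lower bounds on the rates, then the equivalent \eqref{Eq_Equiv}, and then Theorem~\ref{Thm_Exp}.

\subsection{The exact rates}

The first step is to separate the mass of $u$ from the rest.

\begin{Lemm}\label{Lem_Split}
Let $0<p\leq1$ with $\E[U^p]<\infty$, let $0<s<\kappa$, and assume that $M=M_{p,s}(\mu)<\infty$. Put
\[\rho=u^{(0)}-\lambda,\qquad L_r=\nu K_r-g(r)\nu,\qquad\eta=\xi-\xi^{(0)}\nu+u^{(0)}*L.\]
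Then $\eta^{(0)}=0$, $|\rho|_s+|\eta|_{s,p}\leq CM$, and
\begin{equation}\label{Eq_Split}
\mu P_t-\pi=\mu_t^{\rm init}-\lambda\int_t^\infty\nu Q_a\,da+\int_0^t\rho(t-a)\,\nu Q_a\,da+(R\eta\star Q)_t.
\end{equation}
The first three terms on the right have norm at most $CM\e^{-st}$, and they are $o(\e^{-st})$.
\end{Lemm}

\begin{proof}
We have $u^{(0)}=\xi^{(0)}+g*u^{(0)}$, that is, $u^{(0)}=\Res_0*\xi^{(0)}$. Since $\xi^{(0)}$ is a probability density, \eqref{Eq_r0} and Lemma~\ref{Lem_Calc}(i) give $|\rho|_s\leq CM$.

The flux $L$ has mass zero and $|L|_{s,p}<\infty$. The invariance of $\nu$ means that $\int_0^\infty L_r\,dr=0$. Therefore
\[(u^{(0)}*L)_t=(\rho*L)_t-\lambda\int_t^\infty L_r\,dr,\]
which gives $|\eta|_{s,p}\leq CM$. The flux $v=u-u^{(0)}\nu$ satisfies $v-v\star K=\eta$. So $u=u^{(0)}\nu+R\eta$, and \eqref{Eq_Split} follows from \eqref{Eq_Last}.

The first three terms have norms at most $\prob_\mu(T_1>t)$, $\lambda\int_t^\infty\Gb$ and $(|\rho|*\Gb)(t)$. The function $\e^{sa}\Gb(a)$ is bounded and tends to $0$, so the last assertion follows by dominated convergence.
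\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}, upper bounds in (i) and (ii)]
Let $p\leq1$ with $\E[U^p]<\infty$, and let $0<s<\min(\kappa,w_p,\sigma_0)$. By \eqref{Eq_Taylor}, \eqref{Eq_Key2} and Lemma~\ref{Lem_Split}, we have $|R\eta|_s\leq CM_{p,s}(\mu)$. Since $\|(R\eta\star Q)_t\|\leq\psi_0(s)\e^{-st}|R\eta|_s$, it follows that
\begin{equation}\label{Eq_TVp}
\|\mu P_t-\pi\|\leq CM_{p,s}(\mu)\e^{-st}.
\end{equation}
For $p=1$ this is \eqref{Eq_MainTV}.

For (ii), take $p=1$ and test \eqref{Eq_Split} against a $1$-Lipschitz function $\varphi$ with $\varphi(0)=0$. The first term contributes at most
\[\E_\mu\big[(X_0+\Theta_0+A_0+T_1)\mathbf 1_{\{T_1>t\}}\big].\]
Since $s<\sigma$, we have $|\nu Q_a\varphi|\leq\Gb(a)(\E[Z]+\E[\Theta]+a)\leq C\e^{-sa}$. So the next two terms contribute at most $CM_{1,s}(\mu)\e^{-st}$.

The function $Q_a\varphi$ is $\Gb(a)$-Lipschitz, and $R\eta$ has mass zero and a finite first moment. By Lemma~\ref{Lem_Contr}, the last term thus contributes at most $(\Gb*\Res_1*D_1(\eta))(t)$. Now $(\Gb*\Res_1)(t)\leq C\e^{-st}$. This is immediate if $s<w$, and it is \eqref{Eq_r1} if $s=w<\kappa$. Together with $|D_1(\eta)|_s\leq CM_{1,s}(\mu)$, this proves \eqref{Eq_MainWass}.
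\end{proof}

For the lower bounds, let $\mathsf d(\mu,t)$ be the supremum of $|(\mu P_t-\pi)(\varphi)|$ over $1$-Lipschitz functions with $|\varphi|\leq1$. It is at most $2\|\mu P_t-\pi\|_{TV}$ and at most $\Wass_1(\mu P_t,\pi)$. The next proposition therefore completes the proof of Theorem~\ref{mainThm}(i) and (ii).

\begin{Prop}\label{Prop_Lower}
\begin{enumerate}[(i)]
\item If $s>\kappa$, then $\mathsf d(\mu_0,t)$ is not $O(\e^{-st})$, even if only functions of the age are tested.
\item If $s>w_1$, then $\mathsf d(\mu,t)$ is not $O(\e^{-st})$ for $\mu=\mu_0$ or for $\mu=\mu_1$. If $p<1$ and $s>w_p$, the same holds with $\mu_1$ replaced by $\Law(X_0)\otimes H\otimes\delta_0$, for some $X_0$ with $\E[X_0^p]<\infty$.
\item If $s>\sigma_0$, then $\|\mu_0P_t-\pi\|_{TV}$ is not $O(\e^{-st})$.
\end{enumerate}
\end{Prop}

\begin{proof}
Under $\mu_0$ we have $A_t\leq t$. Testing $\min((a-t)_+,1)$ gives $\mathsf d(\mu_0,t)\geq\lambda\Gb(t+2)$. This settles all three statements when $s>\sigma$, so we assume $s\leq\sigma$.

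(i) There is $z_0$ with $0<\re z_0<s$ and $\psi_0(z_0)=1$. Let $\varphi$ be a Lipschitz function of the age with compact support, and put $f(t)=\E_{\mu_0}[\varphi(A_t)]-\pi(\varphi)$. Summing over the index of the last intake gives, for $\re z<0$,
\[(1-\psi_0(z))\Big(\hat f(z)-\frac{\pi(\varphi)}z\Big)=\int_0^\infty\e^{za}\varphi(a)\Gb(a)\,da.\]
If $\mathsf d(\mu_0,t)=O(\e^{-st})$, this identity extends analytically to $\{\re z<s\}\setminus\{0\}$. At $z_0$ it gives $\int\e^{z_0a}\varphi(a)\Gb(a)\,da=0$ for every such $\varphi$, which is impossible.

(ii) Let $p\leq1$ and choose $s'\in(w_p,s)$, so that $1<\psi_p(s')<\infty$. If $p=1$, take $p'=1$ and $X_0=1$. Otherwise choose $p'>p$ with $\psi_{p'}(s')>1$, and let $\prob(X_0>x)=x^{-p'}$ for $x\geq1$. In both cases
\[\E[1-\e^{-aX_0}]\geq a^{p'}/2\qquad\text{for }0<a\leq1.\]
Let $X^0$ be the process started from $\mu_0$, independent of $X_0$, and put $S_t=\int_0^t\Theta_r\,dr$. The process started from $X_0$ with the same noise is $X_t=X_t^0+X_0\e^{-S_t}$. Hence
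\[f(t):=\E[\e^{-X^0_t}]-\E[\e^{-X_t}]\geq\tfrac12\E\big[\e^{-X_t^0-p'S_t}\big].\]
Put $T_0=0$ and $c_1=\frac12\E\int_0^\Delta\e^{-p'\Theta r}dr>0$. Since $X^0$ is non-increasing between intakes,
\[\int_0^\infty\e^{s't}f(t)\,dt\geq c_1\sum_{n\geq0}\E\big[\e^{s'T_n-p'S_{T_n}}\,\e^{-X^0_{T_n}}\big]=c_1\sum_{n\geq0}\psi_{p'}(s')^n\,\E'\big[\e^{-X^0_{T_n}}\big].\]
Here $\E'$ refers to the law under which each pair $(\Theta,\Delta)$ is weighted by $\e^{(s'-p'\Theta)\Delta}/\psi_{p'}(s')$. Under this law, $X^0_{T_n}$ is distributed as the $n$-th partial sum of \eqref{Eq_nu}, and that series still converges almost surely. So $\E'[\e^{-X^0_{T_n}}]\geq\E'[\e^{-Z}]>0$, and the integral is infinite. Thus $f$ is not $O(\e^{-st})$. The claim follows because $f$ is at most the sum of the two distances $\mathsf d$.

(iii) Let $T_+$ be the time of the first non-zero intake. Since $\pi(X=0)=0$, we have $\|\mu_0P_t-\pi\|_{TV}\geq\prob(T_+>t)$. For $s'\in(\sigma_0,s)$,
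\[\E[\e^{s'T_+}]=(1-q)\sum_{n\geq1}q^{n-1}\psi_0(s')^n=\infty.\qedhere\]
\end{proof}

\subsection{An equivalent of the distance}

\begin{proof}[Proof of Theorem~\ref{mainThm}(iii)]
Here $w<\min(\kappa,\sigma_0)$, so $\psi_1(w)=1$. In Steps 1 to 3, $\eta$ is any flux with $\eta^{(0)}=0$ and $|\eta|_{w,1}<\infty$, and we put $I(\eta)=\int_0^\infty\e^{wt}\eta^{(1)}(t)\,dt$.

\emph{Step 1: a uniform bound.} Apply \eqref{Eq_Key1} with $p=1$ and $s=w$, and then \eqref{Eq_Taylor} and \eqref{Eq_r1}. This gives
\begin{equation}\label{Eq_Unif}
\|(R\eta\star Q)_t\|\leq\big(B*\Gb*\|\eta\|+B*\Gb*\Res_1*D_1(\eta)\big)(t)\leq C|\eta|_{w,1}\,\e^{-wt}.
\end{equation}
With Lemma~\ref{Lem_Split}, this proves \eqref{Eq_MainTV} for $s=w$.

\emph{Step 2: the limit.} We claim that there is a finite signed measure $\beta_*$, independent of $\eta$, such that
\begin{equation}\label{Eq_Lim}
\e^{wt}(R\eta\star Q)_t\longrightarrow\frac{I(\eta)}{\psi_1'(w)}\int_0^\infty\e^{wa}\beta_*Q_a\,da\qquad\text{in norm}.
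\end{equation}
Setting $\eta_t=0$ for $t>N$, and moving the mass of $(N,\infty)$ to $0$, approximates $\eta$ for $|\cdot|_{w,1}$ as $N\to\infty$. By \eqref{Eq_Unif}, we may therefore assume that $\eta$ has bounded support in time and space.

Let $\beta=\delta_1-\delta_0$, $\Gamma_r=\beta K_r-g_1(r)\beta$ and $f=\Res_1*\eta^{(1)}$. Since $f=\eta^{(1)}+g_1*f$, the flux $v=R\eta-f\beta$ satisfies $v-v\star K=\eta-\eta^{(1)}\beta+f*\Gamma$. Hence
\begin{equation}\label{Eq_Second}
R\eta=f\beta+f*R\Gamma+R(\eta-\eta^{(1)}\beta).
\end{equation}
By \eqref{Eq_Taylor}, $D_2(\eta_t-\eta^{(1)}(t)\beta)\leq C_N\|\eta_t\|$. Next, with $a=\e^{-\Theta r}\leq1$,
\[\Gamma_r(\varphi)=g(r)\,\E\big[\varphi(a+U)-\varphi(U)-a(\varphi(1)-\varphi(0))\big].\]
The mean value theorem gives $D_2(\Gamma_r)\leq(1+\E[U])g(r)$. Also $\|\Gamma_r\|\leq4g(r)$.

Since $\psi_2(w)<\psi_1(w)=1$, we have $w<w_2$. Choose $s\in(w,\min(w_2,\sigma_0))$ such that \eqref{Eq_r1} holds. By \eqref{Eq_Key2} with $p=2$, both $R\Gamma$ and $R(\eta-\eta^{(1)}\beta)$ are in $L^1_s$. Then \eqref{Eq_r1}, \eqref{Eq_Second} and Lemma~\ref{Lem_Calc}(i) give
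\[(R\eta)_t-\frac{I(\eta)}{\psi_1'(w)}\,\e^{-wt}\beta_*\in L^1_s,\qquad\text{where }\beta_*=\beta+\widehat{R\Gamma}(w).\]
Lemma~\ref{Lem_Calc}(ii) now yields \eqref{Eq_Lim}.

\emph{Step 3: identification of $\beta_*$.} Let $\mathcal K=\int_0^\infty\e^{wr}K_r\,dr$, so that $\hat\Gamma(w)=\beta\mathcal K-\beta$. For $\varphi\in C_b^\infty$,
\[\beta_*(\varphi)=\beta(\varphi)+\sum_{n\geq0}(\beta\mathcal K-\beta)\mathcal K^n\varphi=\lim_{n\to\infty}\beta\mathcal K^n\varphi.\]
The sum and the time integral can be exchanged by Lemma~\ref{Lem_Contr} with $p=2$, since $\psi_2(w)<1$.

Now $(\mathcal K\varphi)'=\tilde{\mathcal K}\varphi'$, where $\tilde{\mathcal K}$ is the Markov kernel of $x\mapsto x\e^{-\Theta\Delta}+U$ under the weighted law that defines $\tilde\nu$. Its iterates converge weakly to $\tilde\nu$ from every starting point. Hence
\[\beta_*(\varphi)=\lim_{n\to\infty}\int_0^1\tilde{\mathcal K}^n\varphi'(x)\,dx=\tilde\nu(\varphi').\]
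The distributional derivative of $\tilde\nu$ on $\R$ is thus the finite measure $-\beta_*$. So $\tilde\nu$ has a density of variation $V=\|\beta_*\|$, and $V>0$ because a probability density is not constant.

\emph{Step 4: the constant.} Take the flux $\eta$ of Lemma~\ref{Lem_Split}, with $p=1$ and $s=w$. For $\re z<0$,
\[(1-\psi_0(z))\,\widehat{u^{(0)}*L^{(1)}}(z)=\E_\mu[\e^{zT_1}]\,\Big(\E[Z]\psi_1(z)+(\E[U]-\E[Z])\psi_0(z)\Big).\]
Both sides are analytic for $\re z<w$ and continuous for $\re z\leq w$, so the identity holds at $z=w$. Moreover
\[\widehat{\xi^{(1)}}(w)=\E_\mu[X_0\e^{(w-\Theta_0)T_1}]+\E[U]\,\E_\mu[\e^{wT_1}].\]
Using $\psi_1(w)=1$, we find
\[I(\eta)=\E_\mu[X_0\e^{(w-\Theta_0)T_1}]+\E[U]\,\E_\mu[\e^{wT_1}]\Big(1+\frac{\psi_0(w)}{1-\psi_0(w)}\Big)=c(\mu).\]
By Lemma~\ref{Lem_Split}, $\e^{wt}(\mu P_t-\pi)$ converges in norm to the limit in \eqref{Eq_Lim}. Formula \eqref{Eq_Equiv} follows from \eqref{Eq_Iso} and from $\int_0^\infty\e^{wa}\Gb(a)\,da=(\psi_0(w)-1)/w$.
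\end{proof}

\subsection{The full expansion}

\begin{proof}[Proof of Theorem~\ref{Thm_Exp}]
Let $d$ be the largest integer less than $p$, and put $M=M_{p,s}(\mu)$.

\emph{Step 1: the moments.} For $b>0$ we have $|\eta\star K|_{-b,p}\leq C\psi_0(-b)|\eta|_{-b,p}$, with $C$ independent of $b$. So $|u|_{-b,p}<\infty$ for large $b$, and the moments $u^{(k)}$, $k\leq d$, are locally integrable. Expanding $(x\e^{-\Theta r}+U)^k$ in the equation $u=\xi+u\star K$ gives
\begin{equation}\label{Eq_Mom}
u^{(k)}=\Res_k*\Big(\xi^{(k)}+\sum_{j<k}\binom kj\E[U^{k-j}]\,g_j*u^{(j)}\Big).
\end{equation}
By induction, using Lemmas~\ref{Lem_Calc}(i) and~\ref{Lem_Res},
\[u^{(k)}=\xi^{(k)}+\sum_{j\leq k}f_{jk}*\xi^{(j)},\]
where the functions $f_{jk}$ do not depend on $\mu$ and have $s$-expansions. By \eqref{Eq_Mom}, the product $\hat f_{jk}\prod_{i\leq k}(1-\psi_i)$ is analytic in $\{\re z<s\}$. This determines the possible exponents and bounds the degrees.

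\emph{Step 2: the rest of $u$.} Let $\beta_0,\dots,\beta_d$ be the signed measures on $\{0,\dots,d\}$ such that $\int x^j\beta_k(dx)=\mathbf 1_{\{j=k\}}$ for $j\leq d$. Define
\[\Pi\beta=\beta-\sum_{k\le d}\Big(\int x^k\beta(dx)\Big)\beta_k,\qquad L^k_r=\Pi(\beta_kK_r).\]
The kernel $K_r$ preserves polynomials of degree at most $d$, so it maps measures whose moments of order at most $d$ vanish to measures of the same kind. Hence $v=\Pi u$ satisfies $v=\Pi\xi+\sum_ku^{(k)}*L^k+v\star K$, and
\begin{equation}\label{Eq_Full}
u=R(\Pi\xi)+\sum_{k\leq d}\big(u^{(k)}\beta_k+u^{(k)}*RL^k\big).
\end{equation}
We have $|\Pi\xi|_{s,p}\leq CM$ and $|L^k|_{s,p}<\infty$. By \eqref{Eq_Taylor} and \eqref{Eq_Key2}, $|R(\Pi\xi)|_s\leq CM$ and $RL^k\in L^1_s$.

By Step 1 and Lemma~\ref{Lem_Calc}(i), $u$ has an $s$-expansion of size at most $CM$. Lemma~\ref{Lem_Calc}(ii) and \eqref{Eq_Last} then give the expansion of $\mu P_t$. The only exponent with $\re z\leq0$ is $z=0$, and its polynomial is constant. That constant is $\lim_t\mu P_t$, which equals $\pi$ by \eqref{Eq_TVp} applied with $\min(p,1)$ and a small $s$.

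\emph{Step 3: every exponent occurs.} Let $\psi_k(z_0)=1$, with $k\leq d$ and $0<\re z_0<s$. By linearity, it suffices to treat the signed initial condition $\mu=\beta_k\otimes H\otimes\delta_0$, which is a linear combination of $\mu_0,\dots,\mu_d$. Then $\xi_t=\beta_kK_t$, and \eqref{Eq_Mom} gives $u^{(j)}=0$ for $j<k$ and $u^{(k)}=r_k$. In particular $\widehat{u^{(k)}}$ has a pole at $z_0$.

Let $N\geq1$ be the largest order of a pole at $z_0$ among the $\widehat{u^{(j)}}$. The numbers $c_j=\lim_{z\to z_0}(z-z_0)^N\widehat{u^{(j)}}(z)$ are not all zero, and \eqref{Eq_Full} gives
\[\lim_{z\to z_0}(z-z_0)^N\hat u(z)=\sum_jc_j\beta_j+\sum_jc_j\widehat{RL^j}(z_0).\]
The second sum has finite norm $D_p$, by Lemma~\ref{Lem_Contr} and since $s<w_p$. The first sum has infinite norm $D_p$. Indeed, take $j$ with $c_j\neq0$, and $\varphi\in C_b^\infty$ equal to $x^j$ on $[0,d]$. The functions $n^p\varphi(\cdot/n)$ all have the same seminorm $[\cdot]_p$, and their integrals against the first sum are $n^{p-j}c_j$.

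The limit is therefore not zero. By \eqref{Eq_Last} and \eqref{Eq_Iso}, the transform of $t\mapsto\mu P_t$ has a pole at $z_0$. Hence $\chi^\mu_{z_0}\neq0$.
\end{proof}

\subsection{Exponential inter-intake times}

Let $G$ be exponential with parameter $\lambda$, and assume $\E[U]<\infty$. Then $\psi_p(z)=\E[\lambda/(\lambda+p\Theta-z)]$, so that $\kappa=\sigma=\lambda$ and $\sigma_0=\lambda(1-q)$. By Theorem~\ref{mainThm}, the exact rate in total variation is
\[\gamma=\min\big(\lambda(1-q),\,w\big).\]
Here $w=\lambda$ if $\lambda\E[1/\Theta]\leq1$. Otherwise $w$ is the unique solution in $(0,\lambda)$ of
\[\E\Big[\frac{\lambda}{\lambda+\Theta-w}\Big]=1.\]

The best rate in \cite[Section 3.2]{Bou15} is $\lambda\varrho h/(1+h)$. It assumes that $F$ has a compactly supported density that is H\"older of order $h\leq1$, and $\varrho=\E[\Theta/(\lambda+\Theta)]$. To compare, let $W=\lambda/(\lambda+\Theta)$, which lies in $(0,1)$ and has mean $1-\varrho$. Then
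\[\psi_1(\lambda\varrho)=\E\Big[\frac W{1-\varrho W}\Big]<\frac{\E[W]}{1-\varrho}=1.\]
So $w>\lambda\varrho$, and the exact rate is always more than twice the rate of \cite{Bou15}.

If $\Theta$ is a constant $\theta$ and $q=0$, then $\gamma=\min(\lambda,\theta)$. This is the rate found in \cite{BCGMZ13} for exponential intakes, and it holds for every law of positive intakes with finite mean, including a deterministic dose.

Finally, suppose that $\Theta=\theta<\lambda$ and that $F$ is exponential with mean $1$, and put $k=\lambda/\theta$. Then $w=\theta$, and $\tilde\nu=\nu$ is the Gamma law with shape $k+1$. The variation of its density is twice the maximum, so $V=2k^k\e^{-k}/\Gamma(k+1)$. For every $\mu$ with $\Theta_0=\theta$ and $\E_\mu[X_0]<\infty$, formula \eqref{Eq_Equiv} becomes
\[\lim_{t\to\infty}\e^{\theta t}\|\mu P_t-\pi\|_{TV}=\frac\lambda{\lambda-\theta}\,\frac{k^k\e^{-k}}{\Gamma(k+1)}\,\big|\E_\mu[X_0]-k\big|.\]

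\end{document}
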